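\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cW}{{\mathcal W}}

\begin{document}

\title[Exact semicircular integration]{Exact semicircular integration over free quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on an $r\times s$ corner of the fundamental corepresentation of $A_o(n)$, $n\geq 3$, the Haar functional is a free semicircular integral up to a smooth change of variables if and only if $r+s<n$. In this whole range the corner generates the $C^*$-algebra of $rs$ free semicircular variables. In the unitary case we get $rs$ free circular variables.
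\end{abstract}

\maketitle

\section*{Introduction}

The coordinates of a free quantum group behave in many ways like free Gaussian variables. For Wang's algebra $A_o(n)$ (\cite{wa}), this comes from the integration formula of Banica and Collins (\cite{bc}):
$$\int u_{i_1j_1}\ldots u_{i_{2k}j_{2k}}=\sum_{\pi\pi'}\delta_{\pi i}\delta_{\pi'j}W_{kn}(\pi,\pi')$$

Here $\pi,\pi'$ are non-crossing pairings, and $W_{kn}$ is the inverse of their Gram matrix. Since $n^kW_{kn}\to 1$, the formula turns into the free Wick formula as $n\to\infty$. Thus the variables $\sqrt{n}\,u_{ij}$ in a fixed corner of $u$ are asymptotically free and semicircular (\cite{bc}, theorem 6.1). One motivation in \cite{bc} is to find operators modelling the $u_{ij}$ at finite $n$.

Later work goes in two directions:

I. Exact computations. The law of one coefficient is found by Banica, Collins and Zinn-Justin (\cite{bcz}), and the Laurent expansion of $W_{kn}$ by Brannan and Collins (\cite{brc}).

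II. Limit theorems. Brannan shows that norms of polynomials converge as well (\cite{br}), and Brannan and Kirkpatrick treat the non-tracial case (\cite{bk}).

In this paper we remove the limit. Consider the corner $i\leq r$, $j\leq s$. For every $n>r+s$ we find a free semicircular family $S=(S_{ij})$ which generates the same reduced $C^*$-algebra as the corner. We have $u_{ij}=\Phi_{ij}(S)$, where the $\Phi_{ij}$ are rapidly convergent series with invertible Jacobian. So there is an exact formula
$$\int u_{i_1j_1}\ldots u_{i_kj_k}=\tau_0(\Phi_{i_1j_1}\ldots\Phi_{i_kj_k})$$
where $\tau_0$ is the semicircular integral, and where the same $\Phi$ works in all degrees. Moreover $\|S_{ij}-\sqrt{n}\,u_{ij}\|=O(1/n)$, which contains the asymptotic freeness results of \cite{bc} and \cite{br}.

The range is optimal. For $n\geq 3$ and $r+s\geq n$ we show that the corner has infinite free Fisher information, and that no such $\Phi$ exists. For the square corners of \cite{bc}, the exact condition is therefore $n>2s$.

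Changes of variables of this kind go back to Guionnet and Shlyakhtenko (\cite{gs}). Their theorem is about small perturbations of the semicircular law, and its extension in \cite{dgs} needs a convex potential. We use neither smallness nor convexity. We let the dimension vary continuously from $\infty$ to $n$, and we integrate a vector field along this path, as in Moser's argument (\cite{mo}) and in \cite{dgs}. There are three steps. Free difference quotients are estimated by solving a triangular system, whose diagonal is uniformly invertible when $r+s<n$. The vector field is obtained as a contour integral of a resolvent. Its flow is constructed as a family of unitaries.

Two questions are left open. For $r+s\geq n$ we exclude only smooth changes of variables, and we do not decide whether all proper corners with $rs\geq 2$ generate free group factors. The full matrix does not, by Brannan and Vergnioux (\cite{bv}). Also, $\Phi$ is not given in closed form, so we get no closed formula for the law of $u_{11}+\ldots+u_{ss}$, which is asked for in \cite{bc}.

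Sections 1, 2, 3 set up the path of laws. In 4 we estimate difference quotients, in 5, 6 we find the vector field, and in 7 we prove the integration formula. The converse is in 8, and the unitary case is in 9.

\section{Jones-Wenzl projections}

We fix $r,s\geq 1$. For $0<q<1$ we put $d=q+q^{-1}$, and for $n\geq 3$ we denote by $q_n$ the value of $q$ for which $d=n$. Let $\bar q=q_{r+s+1}$. From $1/\bar q=r+s+1-\bar q$ we get:
\begin{equation}\label{range}
\bar q\,(r+s)<1
\end{equation}

Up to the end of section 7 we assume $0\leq q\leq\bar q$. Constants $C,C_p$ depend only on $r,s,p$. In sections 1--4 estimates are proved for $q>0$, and pass to $q=0$ by continuity. The numbers
$$\varphi_k=q\,\frac{1-q^{2k}}{1-q^{2k+2}}$$
satisfy $0\leq\varphi_k\leq q$ and $\varphi_{k+1}(d-\varphi_k)=1$.

Let $m\in\{r,s\}$, so that $d-m\geq 2$. We use a Hilbert space $V=\C^m\oplus V'$ and a vector $t=\sum_{i\leq m}e_i\otimes e_i+t'$, with $t'\in V'\otimes V'$, such that:
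$$\|t\|^2=d,\qquad (t^*\otimes 1)(1\otimes t)=1$$

One can always take $V'=\C^2$ and $t'=\beta f_1\otimes f_2+\beta^{-1}f_2\otimes f_1$, with $\beta^2+\beta^{-2}=d-m$. When $q=q_n$ we take instead $V=\C^n$ and $t=\sum_{c\leq n}e_c\otimes e_c$. We call this the integer case.

Let $H_k\subset V^{\otimes k}$ be the joint kernel of the contractions $t^*_j$ of legs $j,j+1$. Spaces with negative index are zero. The orthogonal projection $P_k$ onto $H_k$ is the Jones-Wenzl projection. It is a real combination of Temperley-Lieb diagrams, and it satisfies Wenzl's recursion (\cite{we})
\begin{equation}\label{wenzl}
P_{k+1}=1\otimes P_k-\varphi_k\,\iota\iota^*
\end{equation}
where $\iota=(1\otimes P_k)(t\otimes 1):H_{k-1}\to V\otimes H_k$, as well as its mirror image. For the operators $T_c\xi=P_{k+1}(e_c\otimes\xi)$ this gives, on $H_k$:
\begin{equation}\label{toep}
T_c^*T_{c'}=\delta_{cc'}-\varphi_kT_cT_{c'}^*
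\end{equation}

Here $c,c'\leq m$ in general, and $c,c'\leq n$ in the integer case. In the integer case we also have $\sum_cT_cT_c=0$, and $\sum_cT_cT_c^*=1$ on $H_k$ for $k\geq 1$. These relations are studied by Habbestad and Neshveyev in \cite{hn}.

\begin{definition}
$E_k$ is the space $(\C^m)^{\otimes k}$, with the seminorm $\|P_k\xi\|$.
\end{definition}

We write $\iota_L:H_{a-1}\otimes H_b\to H_a\otimes V\otimes H_b$ for the mirror image of $\iota$, acting on the first factor, and $\iota_R=1\otimes\iota$, defined on $H_a\otimes H_{b-1}$. Let $\pi$ be the projection of the middle factor $V$ onto $V'$.

\begin{lemma}\label{angle}
We have the inequality:
$$\|\pi(\iota_L\gamma+\iota_R\gamma')\|^2\geq(1-q)(\|\gamma\|^2+\|\gamma'\|^2)$$
Each $E_k$ is a Hilbert space, and concatenation $E_a\otimes E_b\to E_{a+b}$ is a contraction whose inverse has norm at most $C$.
\end{lemma}

\begin{proof}
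The vector $\pi\iota_L\gamma$ is obtained by inserting $t'$ in $\gamma$, then applying $P_a$. Since $(t^*\otimes 1)(1\otimes t')$ is the projection onto $V'$, Wenzl's recursion gives $\|\pi\iota_L\gamma\|^2\geq(d-m-q)\|\gamma\|^2$. The same holds for $\gamma'$. In $\langle\pi\iota_L\gamma,\pi\iota_R\gamma'\rangle$ each Jones-Wenzl projection is absorbed by the opposite vector, so this number has modulus at most $\|\gamma\|\,\|\gamma'\|$. The inequality follows from $d-m\geq 2$.

Let now $\eta\in E_k$ with $k=a+b+1$, and $\tilde\eta=(P_a\otimes 1\otimes P_b)\eta$. Since $H_k=\ker\iota_L^*\cap\ker\iota_R^*$, we can write $P_k\eta=\tilde\eta+\iota_L\gamma+\iota_R\gamma'$. Applying $\pi$ gives $\|\gamma\|+\|\gamma'\|\leq C\|P_k\eta\|$. The maps $(1-\pi)\iota_L$ and $(1-\pi)\iota_R$ have norm at most $\sqrt m$, so applying $1-\pi$ gives the last inequality in:
$$\|P_k\eta\|\leq\|(P_{a+1}\otimes P_b)\eta\|\leq\|\tilde\eta\|\leq C\|P_k\eta\|$$

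This is the assertion on concatenation. By induction on $k$, it shows that the seminorms are norms.
\end{proof}

We embed $E_k$ in $H_k$ by means of $P_k$. For $i\leq m$ and $\xi\in E_k$ we have $T_i\xi=e_i\otimes\xi$, and by iterating (\ref{toep}) we get:
\begin{equation}\label{caps}
T_i^*\xi=\sum_{j=0}^{k-1}\psi_{kj}\,t^*_{j+1}(e_i\otimes\xi),\qquad\psi_{kj}=(-q)^j\,\frac{1-q^{2k-2j}}{1-q^{2k}}
\end{equation}

Thus the scalar product of $E_k$ is real, independent of $V'$, rational in $q$, and equal to the usual one at $q=0$. An identity which is rational in $q$ holds everywhere once it holds at all $q_n\leq\bar q$. We refer to this as rationality. For instance, reversal of tensors is unitary on $E_k$.

Define $\lambda_i:E_k\to E_{k-1}$ by $\xi=\sum_{i\leq m}e_i\otimes\lambda_i\xi$. We put $\lambda_c=0$ for $c>m$, and on $E_0$. From (\ref{toep}) we get, on $E_k$:
\begin{equation}\label{defF}
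T_c^*=\lambda_c-T_cF,\qquad F=\varphi_{k-1}\sum_{i\leq m}T_i^*\lambda_i:E_k\to E_{k-2}
\end{equation}

\begin{lemma}\label{normF}
We have the estimates:
$$\sum_i\|\lambda_i\xi\|^2\leq\frac{\|\xi\|^2}{1-qm},\qquad\|F\|^2\leq\frac{q^2m}{1-qm}$$
\end{lemma}

\begin{proof}
With $y=\sum T_i^*\lambda_i\xi$, formula (\ref{toep}) gives $\|\xi\|^2=\sum\|\lambda_i\xi\|^2-\varphi_{k-1}\|y\|^2$. The $T_i$ are contractions, so $\|y\|^2\leq m\sum\|\lambda_i\xi\|^2$. Both estimates follow.
\end{proof}

On a space $H_a\otimes H_b$, an exponent $R$ means that an operator acts on the second factor. An exponent $L$ means that its mirror image acts on the first factor. On $E_a\otimes E_b$ we set
$$\sigma^L=\sum_{i\leq m}\lambda_i^LT_i^R,\qquad\theta_l^L=(-1)^l\varphi_a\varphi_{a+1}\ldots\varphi_{a+l-1}$$
so that $\|\sigma^L\|\leq(1-qm)^{-1/2}$ and $|\theta_l^L|\leq q^l$. Every definition or formula of this kind has a mirror image, with $L,R$ and $a,b$ exchanged. In the integer case we also use:
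$$\Lambda=\sum_{c\leq n}T_c^LT_c^R,\qquad\Sigma=\sum_{c\leq n}T_c^{L*}T_c^R$$

\begin{lemma}\label{comm}
In the integer case we have, on $E_a\otimes E_b$:
\begin{align*}
\Sigma\Lambda^l&=(\Lambda^l\sigma^L-\Lambda^{l+1}F^L)\theta_l^L&&(l\geq 0)\\
T_c^{L*}\Lambda^l&=T_c^R\Lambda^{l-1}+T_c^L(\Lambda^{l-1}\sigma^L-\Lambda^lF^L)\theta_l^L&&(l\geq 1)
\end{align*}
\end{lemma}

\begin{proof}
By (\ref{toep}) we have $T_c^{L*}\Lambda=T_c^R-\varphi_aT_c^L\Sigma$ on $H_a\otimes H_b$. Multiplying by $T_c^R$ and summing gives $\Sigma\Lambda=-\varphi_a\Lambda\Sigma$. By (\ref{defF}) we have $\Sigma=\sigma^L-\Lambda F^L$ on $E_a\otimes E_b$. The last two identities give the first formula. The identity for $T_c^{L*}\Lambda$, used on $H_{a+l-1}\otimes H_{b+l-1}$, then gives the second.
\end{proof}

We can now expand $P_k$ around a marked leg. A tensor $\eta$ with a marked leg is written as the family $(\eta_c)$ of its components along that leg.

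\begin{proposition}\label{expand}
To $\eta\in E_a\otimes\C^m\otimes E_b$ one can associate vectors $\gamma_l^L\in E_{a-l-1}\otimes E_{b-l}$ and $\gamma_l^R\in E_{a-l}\otimes E_{b-l-1}$, linear in $\eta$ and rational in $q$, such that
$$\|\gamma_l^L\|+\|\gamma_l^R\|\leq C^{l+1}q^{(l+1)(l+2)/2}\|\eta\|$$
and such that in the integer case:
$$(P_{a+b+1}\eta)_c=\eta_c+\sum_{l\geq 0}\left(T_c^L\Lambda^l\gamma_l^L+T_c^R\Lambda^l\gamma_l^R\right)$$
\end{proposition}

\begin{proof}
We define these vectors by the equations
\begin{align*}
\gamma_0^L+\varphi_a\sigma^L\gamma_0^R&=-\varphi_a\sum_iT_i^{L*}\eta_i\\
\gamma_l^L+\varphi_a\sigma^L\theta_l^L\gamma_l^R&=\varphi_aF^L\theta_{l-1}^L\gamma_{l-1}^R\qquad(l\geq 1)
\end{align*}
and by their mirror images. From (\ref{range}) we have $1-qm>q$, hence $\|\varphi_a\sigma^L\theta_l^L\|\leq\bar q^{1/2}<1$. So the equations can be solved successively. Their right sides have norm at most $Cq\|\eta\|$ and $Cq^{l+1}\|\gamma_{l-1}^R\|$, which gives the estimate.

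In the integer case let $(g_c)$ be the right side of the last formula in the statement. For $a\geq 1$ we have $\sum_cT_c^*T_c=\varphi_a^{-1}$ on $H_{a-1}$. So lemma \ref{comm} and our equations give $\iota_L^*g=\sum_cT_c^{L*}g_c=0$, and similarly $\iota_R^*g=0$. Thus $g\in H_{a+b+1}$. Also $g-\eta$ is in the sum of the ranges of $\iota_L,\iota_R$, which is orthogonal to $H_{a+b+1}$.
\end{proof}

The exponent of $q$ is quadratic in $l$, so it absorbs any geometric loss. Miyagawa and Speicher use the same phenomenon for $q$-Gaussian variables (\cite{ms}).

\section{A path of traces}

The algebra $A_o(n)$ is the universal $C^*$-algebra generated by the entries of an $n\times n$ unitary matrix $u$ with self-adjoint entries. For $\xi,\eta\in(\C^n)^{\otimes k}$ we write
$$u(\xi\otimes\eta)=\sum\xi_{i_1\ldots i_k}\eta_{j_1\ldots j_k}\,u_{i_1j_1}\ldots u_{i_kj_k}$$
and we call $\xi$ the row factor, and $\eta$ the column factor. For a real combination $D$ of diagrams we have $u(\xi\otimes D\eta)=u(D^*\xi\otimes\eta)$.

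By \cite{ba1} the spaces $H_k$ carry the irreducible corepresentations, each of them once, and $\dim H_k=(\varphi_1\ldots\varphi_k)^{-1}$. The Haar functional is a trace. By Peter-Weyl theory (\cite{wo}), $\zeta\mapsto u(\zeta)$ identifies the orthogonal sum of the spaces $H_k\otimes H_k$ with the algebra generated by the $u_{ij}$, and $\|u(\zeta)\|_2^2=\varphi_1\ldots\varphi_k\|\zeta\|^2$. By (\ref{wenzl}), left multiplication on $H_k\otimes H_k$ is
\begin{equation}\label{mult}
u_{ic}=T_i\otimes T_c+\varphi_k\,T_i^*\otimes T_c^*
\end{equation}
and right multiplication is its mirror image.

From now on $\mu,\nu,\rho$ denote pairs $(i,j)$ with $i\leq r$, $j\leq s$, and $\cP$ is the algebra of noncommutative polynomials in self-adjoint variables $x_\mu$.

\begin{definition}
$\cF_k$ is the tensor product of the spaces $E_k$ for $m=r$ and $m=s$, with scalar product multiplied by:
$$q^{-k}\varphi_1\ldots\varphi_k=\frac{1-q^2}{1-q^{2k+2}}$$
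We let $x_\mu$ act on $\bigoplus\cF_k$ as $L_\mu+L_\mu^*$, where $L_{ij}=T_i\otimes T_j$. The state on $\cP$ given by the vector $1\in\cF_0$ is denoted $\tau_q$, or simply $\tau$.
\end{definition}

The above factor lies in $[1-\bar q^2,1]$, and can be ignored in estimates. On $\cF_k$ we have $L_{ij}^*=(\varphi_k/q)\,T_i^*\otimes T_j^*$.

\begin{proposition}\label{path}
$\tau_q$ is a trace, rational in $q$. At $q=0$ it is the law of a standard free semicircular family, and at $q=q_n$ it is the law of the variables $q^{-1/2}u_\mu$.
\end{proposition}

\begin{proof}
At $q=0$ we have the full Fock space model (\cite{vdn}). At $q=q_n$ the maps $\zeta\mapsto q^{-k/2}u(\zeta)$ on $\cF_k\subset H_k\otimes H_k$ form an isometry, which by (\ref{mult}) intertwines $x_\mu$ and $q^{-1/2}u_\mu$. The trace property follows by rationality.
\end{proof}

The map $f\mapsto f(x)1$ is unitriangular on monomials, and we use it to identify $\cP$ with $\bigoplus\cF_k$. Then $\cF_k$ becomes the space $\cW_k$ of polynomials of degree $\leq k$ which are orthogonal to those of degree $<k$. We call it level $k$. It depends on $q$, it is stable under $*$, and its elements have the parity of $k$.

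Let $\Pi_k$ be the projection onto $\cW_k$, and let $N=\sum k\Pi_k$. For real $p$, the completion of $\cP$ for $\|f\|_{(p)}=\|(1+N)^pf\|_2$ is denoted $\cH^p$. We use the same norms on $\cP^e=\cP\otimes\cP^{op}$, where $\cW_a\otimes\cW_b$ has level $a+b$. The product and the flip of $\cP^e$ are:
$$(\alpha\otimes\beta)(\alpha'\otimes\beta')=\alpha\alpha'\otimes\beta'\beta,\qquad(\alpha\otimes\beta)^\circ=\beta\otimes\alpha$$

\begin{definition}
$\cA_q$ and $\cA_q^e$ are the completions of $\cP$ and $\cP^e$ with respect to all the norms $\|\cdot\|_{(p)}$. Their elements are called smooth.
\end{definition}

\section{Rapid decay}

In the integer case the first inequality below is due to Vergnioux (\cite{ve}). We need it for all $q$, and for tensor products. The proof is modelled on that of Bo\.zejko for $q$-Gaussian variables (\cite{bo}).

\begin{proposition}\label{rd}
The operator norm of $f\in\cW_j$ is at most $C(j+1)\|f\|_2$. That of $f\in\cW_j\otimes\cW_{j'}\subset\cP^e$ is at most $C(j+1)(j'+1)\|f\|_2$.
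\end{proposition}

\begin{proof}
Let $f\in\cW_j$ correspond to $\zeta\in\cF_j$. It is enough to bound by $C\|f\|_2$ each block $f_h:\cW_k\to\cW_{k+j-2h}$, where $0\leq h\leq j$. For a tensor $\omega$ with $a+b$ legs, split after leg $a$, we put:
$$\cN(\omega)=\sum\omega_{c_1\ldots c_{a+b}}T_{c_1}\ldots T_{c_a}T_{c_{a+1}}^*\ldots T^*_{c_{a+b}}$$

In the integer case, substitute (\ref{mult}) in $u(\zeta)$, keep the terms with $h$ adjoints, and move the adjoints to the right by (\ref{toep}). The Kronecker symbols contribute $0$, because $\zeta\in H_j\otimes H_j$. Each exchange gives the same number $-\varphi_i$ in the row and column factors. Hence
$$f_h=\kappa\,(\cN\otimes\cN)(\zeta)$$
where each copy of $H_j$ is viewed in $H_{j-h}\otimes H_h$. The scalar $\kappa$ is a sum over the positions of the adjoints. Each term is a product of $h$ factors $\varphi_i/q$, and of one factor $\varphi_i^2$ per exchange. So for all $q$ it is bounded by a Gaussian binomial coefficient in $q^2$, and $0\leq\kappa\leq\prod_{i\geq 1}(1-q^{2i})^{-1}$.

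We may assume $h\leq k$, since otherwise $f_h=0$. For $\eta\in E_j$ and $h<j$, use proposition \ref{expand} with $a+1=j-h$, and apply $P_{a+1}\otimes 1$. This gives
$$P_j\eta=\sum_{l\geq 0}\Lambda^lJ_l\eta$$
where $J_0\eta$ is $\eta$ viewed in $E_{j-h}\otimes E_h$, and $J_{l+1}\eta=\gamma_l^R$. For $h=j$ only $J_0$ is needed. We have $\sum\|J_l\|\leq C$. Since $\sum T_cT_c^*=1$ on positive levels, $\cN(\Lambda^lJ_l\eta)=\cN(J_l\eta)$ on $E_k$. Therefore
$$f_h=\kappa\sum_{l,l'}(\cN\otimes\cN)(J_l\otimes J_{l'})\zeta$$
and by rationality this holds for all $q$.

For $\omega\in E_a\otimes E_b$, the operator $\cN(\omega)$ is a composition:
$$E_k\to E_b\otimes E_{k-b}\to E_a\otimes E_{k-b}\to E_{a+k-b}$$

The last map is concatenation, and the first is the adjoint of concatenation. The middle one is $\hat\omega\otimes 1$, where $\omega\mapsto\hat\omega$ is an isometry into Hilbert-Schmidt operators. So any finite tensor product of maps $\cN$ is contractive from the Hilbert norm to the operator norm. With two factors we get the first assertion. With four factors we get the second, because reversal of words identifies $\cP^{op}$ with $\cP$, preserving the trace and the levels.
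\end{proof}

An element of level $j$ moves levels by at most $j$. It follows that $\cA_q$ and $\cA_q^e$ are algebras, and that their multiplication is continuous, uniformly in $q$. Also $\|f\|\leq C\|f\|_{(2)}$, so $\cA_q$ is a dense $*$-subalgebra of the $C^*$-algebra generated by the $x_\mu$. All $C^*$-algebras here are unital.

\section{Difference quotients}

The free difference quotient $\partial_\mu:\cP\to\cP^e$ sends a monomial $f$ to the sum of $\alpha\otimes\beta$ over all decompositions $f=\alpha x_\mu\beta$. Its estimate is the place where the full strength of (\ref{range}) is used.

\begin{theorem}\label{markov}
There is $\varepsilon<1$, depending only on $r,s$, such that for $f\in\cW_k$ the component of $\partial_\mu f$ of level $k-1-e$ has $L^2$ norm at most:
$$C\sqrt{k}\,\varepsilon^e\|f\|_2$$
In particular $\|\partial_\mu f\|_{(p)}\leq C_p\|f\|_{(p+1/2)}$ for all $f\in\cP$ and all real $p$.
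\end{theorem}

\begin{proof}
1. We first characterise the gradient in the integer case. Let $\zeta\in\cF_k$. By section 2, $u(\zeta)$ is in a unique way a polynomial $f$ in the $u_\mu$. In steps 1 and 2 we differentiate with respect to these unnormalised variables.

By (\ref{mult}) the algebra generated by the first $r$ rows of $u$ lies in $\bigoplus E_a\otimes H_a$. A family of elements of its tensor square, indexed by $i\leq r$ and $c\leq n$, is therefore an element of:
$$\cG=\bigoplus_{a,b}(E_a\otimes\C^r\otimes E_b)\otimes(H_a\otimes\C^n\otimes H_b)$$

The gradient $\partial f$ lies in the subspace $\cG_0$ where the column factor is in $E_a\otimes\C^s\otimes E_b$. We write $\bar F$ for $F$ acting on the row factor. All other operators of section 1 act on the column factor. For $\chi$ in the algebraic sum of the spaces $(E_a\otimes\C^r\otimes E_b)\otimes(H_{a-1}\otimes H_b)$, define $A^L\chi\in\cG$ by
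$$(A^L\chi)_c=T_c^L\chi+T_c^{L*}\bar F^L\chi$$
and let $A^R$ be the mirror image of $A^L$.

Let $g^0\in\cG_0$ be the sum, over $a+b=k-1$, of the tensor $\zeta$ split around leg $a+1$. Let $g\in\cG$ be obtained by applying $P_k$ to its column factor. We claim that $\partial f$ is the unique element of $\cG_0$ of the form $g-A^L\chi^L-A^R\chi^R$.

Indeed, assume $\zeta=\xi\otimes\eta$, take free variables $y_{ic}$ with $i\leq r$, $c\leq n$, and consider the homogeneous polynomial $\tilde f=y(\xi\otimes P_k\eta)$. Its gradient at $y=u$ is $g$. The vector $P_k\eta$ is a combination of tensors over $\C^s$ with copies of $t$ successively inserted. So modulo the relations $\sum_cy_{ic}y_{i'c}=\delta_{ii'}$, the polynomial $\tilde f$ is a polynomial in the $y_\mu$. Evaluating at $u$ shows that this polynomial is $f$. Thus $g-\partial f$ is the gradient at $u$ of an element of the ideal of relations. Such a gradient is a sum of a family $(\sum_{i'\leq r}u_{i'c}^L\omega_{i'i})_{ic}$ and of a family of the mirror type. By (\ref{mult}) and (\ref{defF}) the first one is $A^L\chi$, where $\chi_i$ is obtained by appending $e_{i'}$ to the left row factor of $\omega_{i'i}$ and summing over $i'$. So $\partial f$ has the required form.

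For uniqueness, suppose $A^L\chi^L+A^R\chi^R\in\cG_0$, and choose $(a,b)$ with $a+b$ maximal such that $(\chi^L_{ab},\chi^R_{ab})\neq 0$. Then $\pi(\iota_L\chi^L_{ab}+\iota_R\chi^R_{ab})=0$, contradicting lemma \ref{angle}.

2. Let $\gamma_l^L,\gamma_l^R$ be obtained by applying proposition \ref{expand} to the column factor of $g^0$. We look for $\chi^L=\sum\Lambda^l\chi_l^L$, with
$$\chi_l^L\in\bigoplus_{a+b<k}(E_a\otimes\C^r\otimes E_b)\otimes(E_{a-l-1}\otimes E_{b-l})$$
and similarly for $\chi^R$. By lemma \ref{comm} and (\ref{defF}), the terms beginning with $T_c^L\Lambda^l$ cancel in $g-A^L\chi^L-A^R\chi^R$ provided that:
\begin{equation}\label{system}
(1-F^L\theta_l^L\bar F^L)\chi_l^L=\gamma_l^L-\sigma^L\theta_{l+1}^L\bar F^L\chi_{l+1}^L-\bar F^R\chi_{l+1}^R
\end{equation}

The operator $F^L\theta_l^L\bar F^L$ is nilpotent, and all our spaces vanish for $l\geq k$. So (\ref{system}) and its mirror image have a unique solution, found by descending induction on $l$. The terms which remain are in $\cG_0$, and step 1 gives:
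\begin{equation}\label{gradient}
(\partial f)_c=g^0_c-\lambda_c^L\bar F^L\chi_0^L-\lambda_c^R\bar F^R\chi_0^R
\end{equation}

Now return to the variables $x_\mu=q^{-1/2}u_\mu$, and to the element of $\cW_k$ given by $\zeta$. The component of level $k-1-e$ of its gradient is $q^{-e/2}$ times that of the right side of (\ref{gradient}). Only even $e$ occur, and by rationality this statement holds for all $q$.

3. Multiply the norm of a tensor having $h$ legs in total by $(\varepsilon^2q)^{h/4}$. We use these weighted norms until the end of the proof. The norms of $\sigma$, and of the map $(\lambda_c)_c$ which marks a leg, are unchanged. By lemma \ref{normF} the operators $F,\bar F$ have norm at most $C/\varepsilon$, and:
$$\|F^L\theta_l^L\bar F^L\|^2\leq\varepsilon^{-4}\,\frac{\bar q^2rs}{(1-\bar qr)(1-\bar qs)}$$

Condition (\ref{range}) says precisely that the fraction is less than $1$. Fix $\varepsilon<1$ such that the right side is less than $1$. Then (\ref{system}) and proposition \ref{expand} give, for $n_l=\|\chi_l^L\|+\|\chi_l^R\|$:
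$$n_l\leq C^{l+1}q^{(l+1)^2/2}\|g^0\|+Cn_{l+1}$$

Iterating, we get $n_0\leq C\|g^0\|$. By lemma \ref{angle} we have $\|g^0\|\leq C\sqrt k\,\|\zeta\|$. So the right side of (\ref{gradient}) has norm at most $C\sqrt k\,\|\zeta\|$. Its component of level $k-1-e$ has $2e$ fewer legs than $\zeta$, hence relative weight $\varepsilon^{-e}q^{-e/2}$. This gives the first assertion, and the second follows by summing over $e$.
\end{proof}

\section{The Stein kernel}

From now on repeated indices $\mu,\nu,\rho$ are summed, and we write $\partial_\mu f=f_\mu'\otimes f_\mu''$, with the sum understood.

Let $R_\mu$ be the mirror image of $L_\mu$. Right multiplication by $x_\mu$ is $R_\mu+R_\mu^*$, by section 2 and rationality. It commutes with left multiplications. Comparing levels, we get $[L_\mu^*,R_\nu^*]=0$ and $[L_\mu^*,R_\nu]=[R_\nu^*,L_\mu]$. For the bilinear form $\tau(\alpha\beta)$, the transposes of $L_\mu^*,R_\mu^*$ are $R_\mu,L_\mu$. This justifies the equalities in the next definition.

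\begin{definition}
We put $K_{\mu\nu}=[L_\mu^*,R_\nu]=[R_\nu^*,L_\mu]$, and:
$$\cK_{\mu\nu}(\alpha\otimes\beta)=\tau(K_{\mu\nu}\alpha\cdot\beta)=\tau(\alpha\cdot K_{\nu\mu}\beta)$$
\end{definition}

Such commutators are used by Shlyakhtenko in \cite{sh1}. Formula (\ref{stein}) below says that $\cK$ is a free Stein kernel, in the sense of Fathi and Nelson (\cite{fn}).

\begin{proposition}
For $f,g\in\cP$ we have:
\begin{gather}
L_\mu^*f=K_{\mu\nu}(f_\nu')f_\nu'',\qquad R_\mu^*f=f_\nu'K_{\nu\mu}(f_\nu'')\label{ann}\\
\tau(x_\mu f)=\cK_{\mu\nu}(\partial_\nu f)\label{stein}\\
\tau(g\,Nf)=\cK_{\mu\nu}\big((\partial_\mu g)^\circ\,\partial_\nu f\big)\label{dirichlet}
\end{gather}
\end{proposition}

\begin{proof}
The formulae (\ref{ann}) follow by induction on the degree, and (\ref{stein}) follows from $\tau(x_\mu f)=\tau(L_\mu^*f)$.

As operators we have $g_\mu'K_{\mu\nu}g_\mu''=[R_\nu^*,g]$. So the right side of (\ref{dirichlet}) is:
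$$\tau\big(f_\nu''\,[R_\nu^*,g]f_\nu'\big)=\tau\big(gf_\nu'\,L_\nu f_\nu''\big)-\tau\big(g\,(R_\nu^*f_\nu')f_\nu''\big)$$

By (\ref{ann}), both $(R_\nu^*f_\nu')f_\nu''$ and $f_\nu'L_\nu^*f_\nu''$ are the sum of $f_1K_{\mu\nu}(f_2)f_3$ over the decompositions $f=f_1x_\mu f_2x_\nu f_3$. Since $[N,x_\nu]=L_\nu-L_\nu^*$, we have $Nf=f_\nu'(L_\nu-L_\nu^*)f_\nu''$, and (\ref{dirichlet}) follows.
\end{proof}

There are two derivatives with respect to $q$. A dot, as in $\dot\tau$, is taken with polynomials held fixed. An exponent $\bullet$ is taken with tensors in $\cF_k$ held fixed.

\begin{lemma}\label{smallK}
We have $\|(L_\mu^*)^\bullet\|\leq C$. On $\cW_k$, the operators $K_{\mu\nu}$ and $K_{\mu\nu}^\bullet$ have norm at most $C(k+1)^3\bar q^k$.
\end{lemma}

\begin{proof}
By (\ref{caps}), $L_\mu^*$ is on $\cF_k$ a combination of the maps $(t^*_{j+1}\otimes t^*_{j'+1})L_\mu$, with coefficients $a^k_{jj'}=(\varphi_k/q)\psi_{kj}\psi_{kj'}$. These maps do not depend on $q$, and have norm at most $C$ by lemma \ref{angle}. The derivative of $a^k_{jj'}$ is $O((j+j'+1)\bar q^{j+j'})$, which gives the first assertion.

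For $k\geq 1$, the operator $K_{\mu\nu}$ is a combination of the same maps composed with $R_\nu$, for $0\leq j,j'\leq k$, with coefficients $a^{k+1}_{jj'}-a^k_{jj'}$. Here we use $\psi_{kk}=0$. Now $\varphi_k/q-1$ and $\psi_{kj}-(-q)^j$ are $O(\bar q^k)$, and their derivatives are $O(k\bar q^k)$. This gives the second assertion, the case $k=0$ being trivial.
\end{proof}

For a family $v=(v_\mu)$ in $\cH^0$ we consider the derivation $\delta_vf=f_\mu'v_\mu f_\mu''$. We need two more families of linear forms on $\cP^e$:
\begin{align*}
\Psi_{\mu\nu}(\alpha\otimes\beta)&=\dot\cK_{\mu\nu}(\alpha\otimes\beta)-\dot\tau(K_{\mu\nu}\alpha\cdot\beta)-\dot\tau(\alpha\cdot K_{\nu\mu}\beta)\\
\Psi^v_{\mu\nu}(\alpha\otimes\beta)&=\tau(\delta_v(K_{\mu\nu}\alpha)\cdot\beta)+\tau(\alpha\cdot\delta_v(K_{\nu\mu}\beta))
\end{align*}

By using $\tau\otimes\tau$, we identify linear forms on $\cP^e$ with formal sums of elements of the spaces $\cW_k\otimes\cW_l$.

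\begin{proposition}\label{smooth}
For $p\geq 0$ we have:
$$\|\cK_{\mu\nu}\|_{(p)}+\|\Psi_{\mu\nu}\|_{(p)}\leq C_p,\qquad\|\Psi^v_{\mu\nu}\|_{(p)}\leq C_p\|v\|_{(p)}$$
\end{proposition}

\begin{proof}
Call a linear map from $\cP$ to a Hilbert space moderate if its Hilbert-Schmidt norm on $\cW_k$ is at most $C(k+1)^4(rs)^{k/2}$. By (\ref{range}) we have $\bar q\sqrt{rs}<1/2$. So if $M$ is moderate, lemma \ref{smallK} shows that $MK_{\mu\nu}$ and $MK^\bullet_{\mu\nu}$ have Hilbert-Schmidt norm at most $C(k+1)^72^{-k}$ on $\cW_k$. The identity is moderate, and this settles the case of $\cK$.

If $b$ is linear on $\cP^e$ and satisfies $\|b(\alpha\otimes\beta)\|\leq C\|\alpha\|\,\|\beta\|$, with operator norms on the right, then $b\circ\partial_\mu$ is moderate. Indeed, $\partial_\mu$ has norm at most $C\sqrt k$ on $\cW_k$. Its range lies in the span of at most $k^2(rs)^k$ orthonormal elementary tensors, and by proposition \ref{rd} the image under $b$ of each of them has norm at most $Ck^2$.

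In particular $\delta_v$ is moderate when $\|v\|_2\leq 1$. On $\cW_k\otimes\cW_l$ the first term of $\Psi^v$ involves only the $\Pi_jv$ with $|j-l|\leq k$. So its norm there is at most:
$$C(k+1)^72^{-k}\sum_{|j-l|\leq k}\|\Pi_jv\|_2$$

Summing over $l$ and $k$ with the weights gives the bound for this term. The second term is symmetric.

Let now $Y_\mu=(L_\mu^*)^\bullet$ and $Zf=f_\mu'Y_\mu(f_\mu'')$. This map is moderate, and it lowers the degree. For fixed $f$, the derivative of the tensor $f(x)1$ is the tensor corresponding to $Zf$. So $\dot\tau=\tau\circ Z$, and with $G(\alpha\otimes\beta)=\tau(\alpha\beta)$ we have
$$\dot\tau(\alpha\beta)=G^\bullet(\alpha\otimes\beta)+\tau(Z\alpha\cdot\beta)+\tau(\alpha\cdot Z\beta)$$
where $G^\bullet$ vanishes on $\cW_k\otimes\cW_l$ for $k\neq l$. Differentiating $\cK$ in the same way and subtracting, we get:
\begin{align*}
\Psi_{\mu\nu}(\alpha\otimes\beta)={}&\tau(K^\bullet_{\mu\nu}\alpha\cdot\beta)-\tau(ZK_{\mu\nu}\alpha\cdot\beta)\\
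&-\tau(\alpha\cdot ZK_{\nu\mu}\beta)-G^\bullet(\alpha\otimes K_{\nu\mu}\beta)
\end{align*}

For $\alpha,\beta\in\cW_k$ we have $G^\bullet(\alpha\otimes\beta)=\tau(Z(\alpha\beta))=\tau(\alpha_\mu'Y_\mu(\alpha_\mu''\beta))$. The last expression defines a moderate map, sending $\alpha$ to a linear form in $\beta\in\cH^0$. So each of the four terms has norm at most $C(j+1)^72^{-j}$ on $\cW_k\otimes\cW_l$, where $j=\max(k,l)$.
\end{proof}

\section{The transport equation}

In this section we write $\dot\tau$ as the derivative of $\tau$ along a smooth vector field. The cyclic gradient $D_\mu f=f_\mu''f_\mu'$ satisfies
$$\tau(\delta_vf)=\tau(v_\mu D_\mu f),\qquad\partial_\nu D_\mu f=(\partial_\mu D_\nu f)^\circ$$
and with $\delta_v^e=\delta_v\otimes 1+1\otimes\delta_v$ we have the chain rule:
\begin{equation}\label{chain}
\partial_\nu\delta_vf=\delta_v^e\partial_\nu f+\partial_\rho f\cdot\partial_\nu v_\rho
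\end{equation}

\begin{lemma}\label{ident}
Let $f\in\cP$, $g_\mu=D_\mu f$, and $\cL f=(x_\mu-L_\mu^*-R_\mu^*)g_\mu$. For any family $v$ in $\cH^1$ we have:
\begin{align*}
\dot\tau(\cL f)&=\Psi_{\mu\nu}(\partial_\nu g_\mu)\\
\tau(\delta_v\cL f)&=\tau(g_\mu(1+N)v_\mu)-\Psi^v_{\mu\nu}(\partial_\nu g_\mu)
\end{align*}
\end{lemma}

\begin{proof}
The first formula follows by differentiating (\ref{stein}) and using (\ref{ann}). The second involves finitely many levels of $v$, so we may assume that $v$ is polynomial. From (\ref{ann}) we get:
$$\tau\big(\delta_v(L_\mu^*+R_\mu^*)g_\mu\big)=\Psi^v_{\mu\nu}(\partial_\nu g_\mu)+\cK_{\mu\nu}(\delta_v^e\partial_\nu g_\mu)$$

From (\ref{stein}) and (\ref{chain}) we get:
$$\tau(\delta_v(x_\mu g_\mu))=\tau(v_\mu g_\mu)+\cK_{\mu\nu}(\delta_v^e\partial_\nu g_\mu)+\cK_{\mu\nu}\big((\partial_\mu g_\rho)^\circ\partial_\nu v_\rho\big)$$

By (\ref{dirichlet}) the last term is $\tau(g_\rho Nv_\rho)$. It remains to subtract.
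\end{proof}

\begin{theorem}\label{field}
For $0\leq q\leq\bar q$ there are odd self-adjoint elements $v_\mu\in\cA_q$ such that
$$\dot\tau(f)=\tau(\delta_vf)$$
for all $f\in\cP$. We have $\|v\|_{(p)}\leq C_p$, and each $\Pi_kv$ is continuous in $q$.
\end{theorem}

\begin{proof}
Define a family $w$, and an operator $B$ on families, by requiring for all polynomials $g_\mu$:
$$\tau(w_\mu g_\mu)=\Psi_{\mu\nu}(\partial_\nu g_\mu),\qquad\tau((Bv)_\mu g_\mu)=\Psi^v_{\mu\nu}(\partial_\nu g_\mu)$$

By proposition \ref{smooth} and the transpose of theorem \ref{markov}, we have $\|w\|_{(p)}\leq C_p$ and $\|Bv\|_{(p-1/2)}\leq C_p\|v\|_{(p)}$ for $p\geq 0$. Let $M=1+N-B$, defined on families in $\cH^1$. For large negative $z$ we have $\|B(1+N-z)^{-1}\|<1$. So $M$ has compact resolvent, and its spectrum is discrete.

Identify the spaces $\cH^0$ for different $q$, by using orthonormal bases of the $\cW_k$ which are continuous in $q$. The entries of $w$ and $B$ are continuous. The bounds for $p=1/2$ and $p=1$ show that $B(1+N)^{-1}$ is the norm limit of its finite truncations, uniformly in $q$. So it is norm continuous in $q$, and so is $w$.

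Given a value of $q$, choose a circle $|z|=\beta<1$ which avoids the spectrum of $M$. For $z$ on this circle and $q$ near the given value, $y=(M-z)^{-1}w$ exists, and is bounded and continuous in $\cH^1$. From $(1+N)y=w+(B+z)y$ we get by induction that $y$ is bounded in every $\cH^p$. We define:
$$v=\frac{1}{2\pi i}\oint_{|z|=\beta}(M-z)^{-1}w\,\frac{dz}{z}$$

Let $\bar\cP$ be the quotient of $\cP$ by the span of constants and commutators. The maps $\dot\tau$, $D_\mu$ and $\cL$ vanish on this span. For a monomial $f$ of degree $k$, we have $\cL f=kf$ in $\bar\cP$ up to terms of lower degree. So $\bar\cP$ is spanned by eigenvectors of $\cL$, with eigenvalues $k=1,2,\ldots$ For such an eigenvector $f$, lemma \ref{ident} gives:
$$k\,\dot\tau(f)=\tau(w_\mu D_\mu f)=\tau\big(((M-z)y)_\mu D_\mu f\big)=(k-z)\,\tau(\delta_yf)$$

The mean value of $k/(k-z)$ on the circle is $1$. Hence $\tau(\delta_vf)=\dot\tau(f)$.

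This solves the equation locally in $q$, and a finite partition of unity gives a solution on $[0,\bar q]$. Finally, $\dot\tau$ is hermitian and vanishes on odd polynomials. So we can replace $v$ by the odd part of $(v+v^*)/2$.
\end{proof}

\section{Integration formula}

We fix $v$ as in theorem \ref{field}, and we write $\delta=\delta_v$. In order to integrate this vector field we only need to bound the part of $\delta$ which raises the level.

\begin{lemma}\label{raise}
For $f\in\cW_k$ and $g\in\cW_l$ with $l>k$, and for $p\geq 0$, we have:
$$|\tau(g\,\delta f)|\leq C_p(k+1)(l-k)^{-p}\|f\|_2\|g\|_2$$
\end{lemma}

\begin{proof}
Consider the symmetric form $\cE(f,g)=\tau(g\,Nf)$. We compute in two ways the number:
$$\Delta=\dot\cE(f,g)-\cE(\delta f,g)-\cE(f,\delta g)$$

Since $\dot Nf$ has degree at most $k$, we have $\dot\cE(f,g)=k\dot\tau(gf)=k\tau(\delta(gf))$. Hence $\Delta=(k-l)\tau(g\,\delta f)$.

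On the other hand, $\dot\tau=\tau\circ\delta$ gives $\dot\cK-\cK\circ\delta^e=\Psi+\Psi^v$. Formulae (\ref{dirichlet}) and (\ref{chain}) extend by continuity to the smooth elements $\delta f,\delta g,v$, and they give $\Delta=\Gamma_{\mu\nu}((\partial_\mu g)^\circ\partial_\nu f)$, where:
$$\Gamma_{\mu\nu}=\Psi_{\mu\nu}+\Psi^v_{\mu\nu}-\partial_\rho v_\nu\cdot\cK_{\mu\rho}-\cK_{\rho\nu}\cdot(\partial_\rho v_\mu)^\circ$$

This is an element of the algebra $\cA_q^e$, with norms bounded uniformly in $q$. By proposition \ref{rd}, its part of level $\geq j$ has operator norm at most $C_p(1+j)^{-p}$. So theorem \ref{markov} gives:
$$|\Delta|\leq C_p\sqrt{kl}\,\|f\|_2\|g\|_2\sum_{e,e'\geq 0}\varepsilon^{e+e'}(1+|l-k+e-e'|)^{-p}$$

The sum is at most $C_p(l-k)^{-p}$, and $\sqrt{kl}\leq(k+1)(l-k)$.
\end{proof}

\begin{proposition}\label{flow}
There are $*$-isomorphisms $U_q:\cA_0\to\cA_q$ which preserve the trace and the parity, such that $\|U_qx_\mu-x_\mu\|\leq Cq$. Both $U_q$ and $U_q^{-1}$ are bounded for each norm $\|\cdot\|_{(p)}$, $p\geq 0$.
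\end{proposition}

\begin{proof}
For a $C^1$ path $f$ of polynomials of bounded degree, let $\nabla f=\dot f+\delta f$. Then $\nabla$ is a $*$-derivation, and:
\begin{equation}\label{parallel}
\frac{d}{dq}\,\tau(f)=\tau(\nabla f)
\end{equation}

At $q=0$ choose in each $\cW_k$ an orthonormal basis of self-adjoint elements. Extend each of them to a path $e(q)\in\cW_k$ with $\Pi_k\nabla e=0$. This is a finite dimensional linear differential equation with continuous coefficients. By uniqueness the solutions $e_i(q)$ stay self-adjoint, and by (\ref{parallel}) they stay orthonormal. We use them to identify all the spaces $\cH^0$ with $\ell^2$.

Now $\nabla=d/dq+\Theta$, where $\Theta_{ij}=\tau(e_i\nabla e_j)$. This matrix is real, has continuous entries, preserves parity, and is antisymmetric by (\ref{parallel}). Its diagonal blocks are zero. Its blocks which raise the level are those of $\delta$, because $\dot e_j$ has degree at most that of $e_j$. So lemma \ref{raise} gives, for all $k,l$:
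$$\|\Pi_l\Theta\Pi_k\|\leq C_p(1+\min(k,l))(1+|l-k|)^{-p}$$

Thus $\Theta:\cH^{p+1}\to\cH^p$ is bounded. For $p\geq 0$ we also have
$$\frac{|(1+l)^{2p}-(1+k)^{2p}|}{(1+l)^p(1+k)^p}\leq C_p\,\frac{(1+|l-k|)^{p+1}}{1+\min(k,l)}$$
and summing over the diagonals gives:
\begin{equation}\label{energy}
|\langle y,[\Theta,(1+N)^{2p}]y\rangle|\leq C_p\|y\|_{(p)}^2
\end{equation}

Consider the equation $dy/dq=-\Theta y$, with a smooth initial value at some point of $[0,\bar q]$. Compress it to the levels $\leq h$. By (\ref{energy}) and Gronwall's lemma, the solutions of the compressed equations are bounded in each $\cH^p$, uniformly in $h$ and $q$, and so are their derivatives. By Ascoli's theorem a subsequence converges in every $\cH^p$ to a solution. Smooth solutions have constant $\ell^2$ norm, so they are unique. We get bijections $U_q:y(0)\mapsto y(q)$ which are unitary, and bounded along with their inverses on each $\cH^p$. They fix $1$, commute with $*$, and preserve parity.

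Let $y^1,y^2,y^3$ be smooth solutions, and let $y^i_h=\Pi_{\leq h}y^i$. As $h\to\infty$, the elements $\nabla y^i_h=[\Theta,\Pi_{\leq h}]y^i$ tend to $0$ in every $\cH^p$, uniformly in $q$. Applying (\ref{parallel}) to $y_h^1y_h^2y_h^3$, we see that $\tau(y^1y^2y^3)$ is constant. Since $\tau(y^1y^2)$ is constant as well, for $f_1,f_2,f_3\in\cA_0$ we have:
$$\tau_q(U_qf_1\cdot U_qf_2\cdot U_qf_3)=\tau_0(f_1f_2f_3)=\tau_q(U_q(f_1f_2)\cdot U_qf_3)$$

So $U_q$ is multiplicative. Finally, $y=U_qx_\mu-x_\mu$ satisfies $y(0)=0$ and $dy/dq=-\Theta y-v_\mu$. By (\ref{energy}) we get $\|y\|\leq C\|y\|_{(2)}\leq Cq$.
\end{proof}

The elements of $\cA_0$ are norm convergent series of polynomials in $rs$ free semicircular variables, so they can be evaluated at any such family.

\begin{definition}
A smooth change of variables is a family $\Phi=(\Phi_\mu)$ of self-adjoint elements of $\cA_0$ whose Jacobian $(\partial_\nu\Phi_\mu)_{\mu\nu}$ is invertible in $M_{rs}(\cA_0^e)$.
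\end{definition}

We regard the $u_{ij}$ as elements of the reduced algebra $A_o(n)_{red}$, on which the Haar functional is faithful.

\begin{theorem}\label{main}
Let $n>r+s$. There is a smooth change of variables $\Phi$ such that
$$\int f(u_{ij})=\tau_0(f(\Phi_{ij}))$$
for every polynomial $f$ in the entries $i\leq r$, $j\leq s$. Moreover, there is a standard free semicircular family $S=(S_{ij})$ in $A_o(n)_{red}$ with the following properties.

(1) We have $u_{ij}=\Phi_{ij}(S)$, and $C^*(S_{ij})=C^*(u_{ij}\mid i\leq r,j\leq s)$.

(2) Each of these two families consists of norm limits of odd polynomials in the other.

(3) We have $\|S_{ij}-\sqrt n\,u_{ij}\|\leq C/n$, with $C$ depending only on $r,s$.
\end{theorem}

\begin{proof}
We have $q=q_n\leq\bar q$. By proposition \ref{path} and faithfulness, we can identify $x_\mu$ with $q^{-1/2}u_\mu$, and $\cA_q$ with a dense subalgebra of $C^*(u_\mu)$. With $U=U_q$ we put:
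$$S_\mu=Ux_\mu,\qquad\Phi_\mu=U^{-1}u_\mu$$

The integration formula, (1) and (2) follow from proposition \ref{flow}. So does (3), because $q\leq 2/n$ and $\sqrt n\,u_\mu=(1+q^2)^{1/2}x_\mu$.

By theorem \ref{markov}, both $\partial_\nu$ and $\tilde\partial_\nu=(U\otimes U)\partial_\nu U^{-1}$ are continuous derivations $\cA_q\to\cA_q^e$. Polynomials in $x$ are dense in $\cA_q$, and so are polynomials in $S$. Hence on $\cA_q$ we have:
$$\tilde\partial_\nu f=\partial_\mu f\cdot\tilde\partial_\nu x_\mu,\qquad\partial_\nu f=\tilde\partial_\mu f\cdot\partial_\nu S_\mu$$

Taking $f=S_\rho$ and $f=x_\rho$ respectively, we see that the matrices $(\tilde\partial_\nu x_\mu)$ and $(\partial_\nu S_\mu)$ are inverse to each other. So the Jacobian of $\Phi$ is invertible.
\end{proof}

\begin{corollary}
For $n>r+s$ and $rs\geq 2$, the von Neumann algebra generated by the $r\times s$ corner of $u$ is the free group factor $L(F_{rs})$.
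\end{corollary}

\begin{proof}
This is the von Neumann algebra of $rs$ free semicircular variables (\cite{vdn}).
\end{proof}

Shlyakhtenko (\cite{sh2}), building on \cite{oa}, has recently shown that the $C^*$-algebra of $k\geq 2$ free semicircular variables does not depend on $k$. With this result, all the corners in the corollary generate isomorphic $C^*$-algebras.

\section{The case $r+s\geq n$}

We show here that the range in theorem \ref{main} cannot be enlarged. Following Voiculescu (\cite{vo}), the corner has finite free Fisher information when there is a constant $C$ such that, for all $f\in\cP$ and all $\mu$:
\begin{equation}\label{fisher}
\left|\left(\int\otimes\int\right)(\partial_\mu f)(u)\right|\leq C\|f(u)\|_2
\end{equation}

In this section constants may depend on $n$. We first look at small singular values of square corners.

\begin{lemma}\label{edge}
Let $n\geq 3$ and $1\leq s\leq n/2$, and let $Z$ be the $s\times s$ corner of $u$. For $0<\epsilon<1$ we have:
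$$\int Tr\,(\epsilon+Z^tZ)^{-1}\geq C^{-1}\epsilon^{-1/2}$$
\end{lemma}

\begin{proof}
Let $q=q_n$, so that $qs<1$. Formulae (\ref{toep}) and (\ref{mult}) hold for any $n\geq 3$. Define $O:H_k\to\C^s\otimes H_{k+1}$ and $Q:\C^s\otimes H_k\to H_{k+1}$ by
$$Oy=\sum_{i\leq s}e_i\otimes T_iy,\qquad Q(e_i\otimes y)=T_iy$$
so that $O^*O=s-\varphi_kQQ^*$ and $Q^*Q=1-\varphi_kOO^*$ at level $k$. Starting from $y_0=1$ and $y_0'=e_1\otimes 1$, put $y_{k+1}=Qy_k'$ and $y'_{k+1}=Oy_k$. By induction we have $Q^*y_k=\alpha_ky'_{k-1}$ and $O^*y_k'=\beta_ky_{k-1}$, where $\alpha_0=\beta_0=0$ and:
$$\alpha_{k+1}=1-\varphi_k\beta_k,\qquad\beta_{k+1}=s-\varphi_k\alpha_k$$

For $k\geq 1$ we have $1-qs\leq\alpha_k\leq 1$ and $s-q\leq\beta_k\leq s$. The recursion is a contraction, and its coefficients converge geometrically. So the positive numbers $b_k=\varphi_k\alpha_k\beta_k$ converge geometrically to a positive limit.

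Let $Z$ act on $\C^s\otimes L^2(A_o(n))$. We attach $\C^s$ to the column factor in the source, and to the row factor in the target. By (\ref{mult}), at level $k$:
$$Z=O\otimes Q+\varphi_kQ^*\otimes O^*,\qquad Z^t=Q\otimes O+\varphi_kO^*\otimes Q^*$$

Let $w_k=y_k\otimes y_k'$ for even $k$, and $w_k=y_k'\otimes y_k$ for odd $k$. According to parity, $Z$ or $Z^t=Z^*$ maps $w_k$ to $w_{k+1}+b_kw_{k-1}$. So $\|w_k\|^2=b_1\ldots b_k$, and the normalised vectors satisfy:
$$Z\hat w_{2h}=b_{2h+1}^{1/2}\hat w_{2h+1}+b_{2h}^{1/2}\hat w_{2h-1}$$

The numbers $p_h=(-1)^h\prod_{i=1}^h(b_{2i-1}/b_{2i})^{1/2}$ are bounded. The vector $\xi=\sum_{h\leq l}(1-h/l)p_h\hat w_{2h}$ therefore satisfies $\|\xi\|^2\leq Cl$ and $\|Z\xi\|^2\leq C/l$. By the Cauchy-Schwarz inequality:
$$1=|\langle\xi,w_0\rangle|^2\leq C(\epsilon l+1/l)\,\langle w_0,(\epsilon+Z^tZ)^{-1}w_0\rangle$$

It remains to take for $l$ the integer part of $\epsilon^{-1/2}$.
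\end{proof}

\begin{theorem}
For $n\geq 3$ and $1\leq r,s\leq n$, the following are equivalent.

(1) We have $r+s<n$.

(2) The $r\times s$ corner of $u$ has the law of a smooth change of variables of $rs$ free semicircular variables.

(3) This corner has finite free Fisher information.
\end{theorem}

\begin{proof}
Theorem \ref{main} shows that (1) implies (2). Assume (2), and let $Y$ be the inverse of the Jacobian. By the chain rule, $(\partial_\mu f)(\Phi)=\partial_\nu(f(\Phi))\cdot Y_{\nu\mu}$. By theorem \ref{markov} at $q=0$, the trace of this element has modulus at most $C\|Y\|_{(1/2)}\|f(\Phi)\|_2$. This is (3).

Assume now (3), with $r+s\geq n$. Condition (\ref{fisher}) passes to smaller corners, and the Haar functional is invariant under transposition of $u$ and under permutations of its rows. So we may assume $r+s=n$ and $s\leq r$. Let $X$ be our corner, and let $Z$ be the $s\times s$ block below it. Then $X^tX+Z^tZ=1$, and lemma \ref{edge} gives:
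$$g(\epsilon)=\int Tr\,(1+\epsilon-X^tX)^{-1}\geq C^{-1}\epsilon^{-1/2}$$

Odd polynomials have integral $0$. So in the next sum the letters $X^t$ contribute nothing, and we get:
$$\sum_{ij}\left(\int\otimes\int\right)\partial_{ij}\big(X(X^tX)^k\big)_{ij}=\sum_{a+b=k}\int Tr(XX^t)^a\int Tr(X^tX)^b$$

We have $\int Tr(XX^t)^a\geq\int Tr(X^tX)^a$, with equality for $a\geq 1$. Apply (\ref{fisher}) to the entries of the partial sums of the geometric series for $X(1+\epsilon-X^tX)^{-1}$. In the limit we get:
$$g(\epsilon)^2\leq C\left(\int Tr\,(1+\epsilon-X^tX)^{-2}\right)^{1/2}=C(-g'(\epsilon))^{1/2}$$

Thus $(g^{-3})'\geq 1/C$, and $g(\epsilon)\leq C\epsilon^{-1/3}$. For small $\epsilon$ this is a contradiction.
\end{proof}

\section{The unitary quantum group}

The algebra $A_u(n)$ is the universal $C^*$-algebra generated by the entries of an $n\times n$ matrix $v$ such that $v$ and $v^t$ are unitary. The letter $v$ has only this meaning in the present section.

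\begin{theorem}
Let $n>r+s$. The $C^*$-subalgebra of $A_u(n)_{red}$ generated by the $v_{ij}$ with $i\leq r$, $j\leq s$ is generated by a standard free circular family $(c_{ij})$, satisfying $\|c_{ij}-\sqrt n\,v_{ij}\|\leq C/n$. Its von Neumann closure is $L(F_{2rs})$.
\end{theorem}

\begin{proof}
By a theorem of Banica (\cite{ba2}, or \cite{bc}, theorem 9.2), we can realise $A_u(n)_{red}$ with its Haar functional by $v=zu$, where $z$ is a Haar unitary free from $A_o(n)_{red}$. Put $c_\mu=zS_\mu$, with $S$ as in theorem \ref{main}. The norm estimate is then clear. The $*$-law of this family does not depend on $n$, so it is the limit of the $*$-laws of the families $(\sqrt n\,v_\mu)$. By \cite{bc}, theorem 9.4, this limit is free and circular.

For self-adjoint elements $a_i$ we have:
$$za_1a_2a_3\ldots a_{2k+1}=(za_1)(za_2)^*(za_3)\ldots(za_{2k+1})$$

Together with theorem \ref{main} (2), this shows that the families $(zS_\mu)$ and $(zu_\mu)$ generate the same $C^*$-algebra. The real and imaginary parts of the $c_\mu$ are $2rs$ free semicircular variables, which gives the last assertion.
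\end{proof}

\end{document}
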